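# Limit temperatures for multispin entanglement in the fully connected XXZ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the temperature at which $k$ spins of the fully connected $n$-spin $XXZ$ model cease to be entangled. Below the critical field, their reduced density is proved to become exactly separable at $T_L\approx v/\ln(4n/k)$, where $v$ is the coupling. This holds from $k=2$ up to a small fixed fraction of $n$, and the leading field and anisotropy correction is also obtained. For $k\ll n/\ln^7n$ the same formula governs separability with respect to every partition, with $k$ replaced by an effective size fixed by the largest block. The partial transpose then locates the threshold of each bipartition, while any fixed odd number of spins has a temperature window of multipartite bound entanglement. In strong fields, the limit temperature of a fixed number of spins is given by two explicit Hankel matrices. The mean field+RPA limit temperature for pairs is recovered at $k=2$.

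## I. Introduction

Entanglement is a resource for quantum information processing and a means of classifying the correlations of many-body states [1]. A mixed state is separable with respect to a partition if it is a convex combination of products over the blocks, and is entangled otherwise [2]. For thermal states, a basic quantity is the limit temperature $T_L$ above which entanglement disappears.

This temperature is hard to locate for anything larger than a pair of qubits. Witnesses and the partial transpose [3] bound it only from below, whereas an upper bound requires an exact decomposition into product states. De Finetti theorems [4] place $k$ out of $n$ symmetric spins within $O(k/n)$ of a separable state, but do not decide whether they are separable.

Canosa, Matera and Rossignoli [5] applied the static path plus random phase approximation, and its mean field version (CMFA), to the fully connected $XXZ$ model with coupling $v$, anisotropy $\gamma$ and field $b$. For $|b|<b_c\approx\gamma v$ they found the pair concurrence

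$$\mathcal C\approx\frac1n\Big[1-2ne^{-v/T}-\frac{2T/(\gamma v)}{1-b^2/(\gamma v)^2}\Big]_+ ,\tag{1}$$

and hence $T_L\approx v/\ln 2n$. For $|b|\gg b_c$ they obtained $T_L\approx2\gamma v/(n\ln2)$. The analysis of pairs was extended to $XYZ$ couplings in [6].

Less is known for more than two spins. Negativities of small arrays were examined in [7]. Spin squeezing inequalities give sufficient conditions for entanglement [8], and have been compared with numerical separable decompositions of about ten spins [9]. At $T=0$, the subsystems of an entangled Dicke state remain entangled [10]. At the other extreme, Gibbs states are fully separable above a size-independent temperature [11], also for long range couplings [12], and a sharp universal threshold is known for Pauli Hamiltonians [13]. These general bounds do not resolve the size of the subsystem. To our knowledge, no large-$n$ threshold with a sharp constant was available for subsystems of three or more spins of the model of [5].

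The aim of this work is to obtain these thresholds, with matching proofs of entanglement and of exact separability. We show that $\ln 2n$ is replaced by $\ln(4n/k_P)$, where $k_P$ is a simple function of the number of spins and of their partition. The proof writes the thermal state as a mixture of dephased Dicke states, whose correlations are then reproduced by random local fields. Section II develops the general tools, Section III applies them to the model, and Section IV contains the conclusions.

## II. Formalism

Consider $k$ qubits with standard basis $|s\rangle$, $s\in\{0,1\}^k$, where $1$ means spin up. We write $w=\sum_is_i$ and $w'=\sum_is'_i$, and denote the Hamming distance by $|s-s'|$. Let $P$ be a partition of the qubits into at least two blocks, the largest of size $k_1$. An operator is *$P$-separable* if it is a positive combination of products of positive operators on the blocks. We define the effective size

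$$k_P=\begin{cases}k,&k_1\le k/2,\\ 4k_1(k-k_1)/k,&k_1>k/2,\end{cases}\tag{2}$$

which satisfies $2\le k_P\le k$.

*Gaussian local fields.* Local dephasing can compensate a Gaussian suppression of the fluctuations of $w$. The argument is a Hubbard–Stratonovich transformation with a separate field at each site.

**Lemma 1.** For $\mu\ge0$, real $u$ and $4\lambda\ge k_P\mu$, the operator

$$G_{ss'}=\delta_{ww'}\exp[-\lambda|s-s'|-\mu w^2+uw]\tag{3}$$

is $P$-separable.

*Proof.* Set $m_i=(s_i+s_i')/2$ and $d_i=s_i-s_i'$, so that $d_i^2=4m_i(1-m_i)$ and $|s-s'|=\sum_i d_i^2$. The matrix with all entries equal to one is a product state. Multiplying its entries by $\exp\sum_i(u_im_i+i\varphi_id_i)$ is a local operation $X\to FXF^\dagger$. We may average over Gaussian $u_i$ and $\varphi_i$, and over a uniform common phase. Hence

$$\delta_{ww'}\exp[Q(m)-Q'(d)+\text{terms linear in }m]$$

is fully separable for any nonnegative quadratic forms $Q$ and $Q'$.

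If $k_P=k$, take $Q'=0$ and $Q=4\lambda\sum_i m_i^2-\mu(\sum_i m_i)^2\ge0$.

Otherwise, let $L$ be the largest block and $\bar L$ its complement, of size $k_2=k-k_1$. Write $m_L=\sum_{i\in L}m_i$, and similarly for the other sums. Put $\nu=\frac\lambda2(k_2^{-1}-k_1^{-1})$. The operation $F=\exp[-2\nu(\sum_{i\in L}s_i)^2]$ acts within $L$ and multiplies the entries by $\exp[-4\nu m_L^2-\nu d_L^2]$. Since $d_L=-d_{\bar L}$ when $w=w'$, we obtain (3) by combining it with

$$\begin{aligned}Q&=4\lambda\sum_{L}m_i^2+4(\lambda-\nu k_2)\sum_{\bar L}m_i^2+4\nu m_L^2-\mu(m_L+m_{\bar L})^2,\\ Q'&=\nu\Big(k_2\sum_{\bar L}d_i^2-d_{\bar L}^2\Big).\end{aligned}\tag{4}$$

The Cauchy–Schwarz inequality gives $Q'\ge0$ and

$$Q\ge\frac{8\lambda}{k_P}(m_L^2+m_{\bar L}^2)-\mu(m_L+m_{\bar L})^2\ge0.\qquad\square$$

*Absorption of small errors.* A little unused dephasing turns an approximate decomposition into an exact one. This is a variant of the separable ball argument of [14].

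**Lemma 2.** Let $X$ be $P$-separable and $(\mathcal DX)_{ss'}=e^{-\lambda_1|s-s'|}X_{ss'}$, with $\lambda_1>0$. Let $E$ be Hermitian, with $|E_{ss'}|\le\varepsilon$. Then $\mathcal DX+E$ is $P$-separable if

$$4^k\varepsilon\le(1-e^{-\lambda_1})^k\min_sX_{ss}.$$

*Proof.* The map $\mathcal D$ fully dephases each qubit independently with probability $1-e^{-\lambda_1}$. Thus $\mathcal DX-(1-e^{-\lambda_1})^k\,{\rm diag}X$ is $P$-separable. The coefficients of $E$ in the $4^k$ Pauli products $O$ are real and at most $\varepsilon$ in modulus. Each $1\pm O$ is fully separable, and therefore so is $4^k\varepsilon+E$. $\square$

*Nearly Gaussian weights.* The weights in the model are not exactly Gaussian. The following saddle point estimate replaces them by positive mixtures.

**Lemma 3.** Let $\psi$ be analytic on the square $|{\rm Re}\,\zeta|,|{\rm Im}\,\zeta|\le R$ and real on the real axis. Suppose that $\psi(0)=\psi'(0)=0$ and $|\psi''-\tau|\le\tau/100$, with $\tau>0$. If $\tau R^2$ exceeds an absolute constant, there is a positive measure $\omega$ such that

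$$e^{\psi(\zeta)}=\int e^{u\zeta}d\omega(u)+O(e^{-\tau R^2/80}),\qquad|\zeta|\le R/16 .\tag{5}$$

*Proof.* Rescale so that $\tau=1$. Then $|\psi-\zeta^2/2|\le|\zeta|^2/200$. For $|u|\le U=R/4$ define the real density

$$\omega(u)=\frac1{2\pi i}\int_{-iR}^{iR}e^{\psi(\xi)-u\xi}d\xi .$$

To check positivity, move the contour to the vertical line through the real saddle $y$, where $\psi'(y)=u$. This point has the sign of $u$, and $|y|\le0.26R$. On the two horizontal segments, ${\rm Re}(\psi-u\xi)\le-0.46R^2$. On the vertical segment $\xi=y+it$ the integrand is

$$e^{\psi(y)-uy}\,e^{-t^2/2+e(t)},\qquad|e(t)|\le t^2/200,\qquad\psi(y)-uy\ge-R^2/30 .$$

The real part of the integral of the second factor is at least $\int_{-R}^Re^{-t^2/2}(2-e^{t^2/200})\,dt>2$ for large $R$. The vertical segment therefore dominates, and $\omega(u)>0$.

Integration over $u$ gives

$$\int_{-U}^Ue^{u\zeta}\omega(u)\,du=\frac1{2\pi i}\int_{-iR}^{iR}e^{\psi(\xi)}\,\frac{e^{U(\xi-\zeta)}-e^{-U(\xi-\zeta)}}{\xi-\zeta}\,d\xi .$$

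Let $\Gamma_\pm$ be the polygonal paths from $-iR$ to $iR$ through $\pm U-iR$ and $\pm U+iR$. Move the whole integral to $\Gamma_+$, and then its first term to $\Gamma_-$. This produces the residue $e^{\psi(\zeta)}$. On $\Gamma_\pm$ we have ${\rm Re}(\psi\mp U\xi)\le-0.49U^2$, while $|U\zeta|\le U^2/4$. The two remaining integrals are thus $O(e^{-U^2/5})$. $\square$

*Entanglement witness.* For $q=2$ or $3$ qubits, take weights $0<g_i\le1/2$ with $\sum_i g_i=1$. They satisfy the triangle inequality, so there are phases with $\sum_i g_ie^{i\phi_i}=0$. We use a weighted form of one of the spin squeezing inequalities of [8], based on

$$\mathcal W=\sum_ig_i^2+\sum_{i\ne j}g_ig_j\big[\sigma^z_i\sigma^z_j+\cos(\phi_i-\phi_j)(\sigma^x_i\sigma^x_j+\sigma^y_i\sigma^y_j)\big].\tag{6}$$

In a pure product state with Bloch vectors $\mathbf n_i$, its average is

$$\Big(\sum_ig_in_i^z\Big)^2+\Big\|\sum_ig_ie^{i\phi_i}\mathbf n_i^\perp\Big\|^2\ge0 .\tag{7}$$

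For $q=2$, the partial transpose of $\mathcal W$ is twice a Bell projector. A negative average then implies a non-positive partial transpose (NPT).

## III. Application

### A. Fully connected XXZ model

Up to a constant, the Hamiltonian of [5] is

$$H=bS_z-\frac vn(\mathbf S^2-\gamma S_z^2),\qquad v>0,\quad\gamma>0,\tag{8}$$

where $\mathbf S$ is the total spin of $n$ spins $1/2$. We denote by $\rho_k$ the reduced density of any $k$ spins in the state $\rho\propto e^{-\beta H}$, with $\beta=1/T$, and set

$$x=\frac{\beta v}2,\qquad a=\frac{2x}n,\qquad c=\gamma a,\qquad B=\frac b{\gamma v}.\tag{9}$$

If $W=S_z+n/2$ is the number of up spins, then $\rho\propto e^{a\mathbf S^2}f(W)$, with

$$f(W)=e^{-c(W-W_0)^2},\qquad W_0=n(1-B)/2 .$$

For large $n$, the critical field corresponds to $|B|=1$.

### B. Exact reduced densities

On any number $N$ of spins,

$$e^{a\mathbf S^2}=\int A^{\otimes N}dM,\qquad A=e^{h\hat{\mathbf n}\cdot\boldsymbol\sigma},\qquad dM\propto h\sinh h\;e^{-h^2/a}\,dh\,d\hat{\mathbf n},\tag{10}$$

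where $h>0$ and the normalization depends only on $a$. This is the familiar heat kernel of hyperbolic space. To verify it, note that the angular average of $A^{\otimes N}$ in a multiplet of spin $S$ is $\sinh[(2S+1)h]/[(2S+1)\sinh h]$. The integral over $h$ then gives a constant times $e^{aS(S+1)}$.

With $z=\hat n_z\tanh h$, the diagonal entries of $A$ are $A_{11}=(1+z)\cosh h$ and $A_{00}=(1-z)\cosh h$. Moreover,

$$|A_{01}|^2=A_{00}A_{11}-1=r^2A_{00}A_{11},\qquad r^2=1-\frac1{(1-z^2)\cosh^2h}.\tag{11}$$

After the azimuthal average, $\rho$ becomes a mixture of Dicke states with $W$ up spins, each spin being dephased by the factor $r$. Tracing out $n-k$ spins gives the exact expression

$$(\rho_k)_{ss'}=\delta_{ww'}\big\langle r^{|s-s'|}\,\pi_w\big\rangle,\qquad\pi_w=\binom{n-k}{W-w}\Big/\binom nW .\tag{12}$$

The average is over $(h,W,z)$, with probability density proportional to

$$\Big[h\,e^{-nh^2/2x}\cosh^{n+1}h\Big]\;f(W)\;\Big[\binom nW(1+z)^W(1-z)^{n-W}\Big],\qquad|z|\le\tanh h .\tag{13}$$

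The integral of the last bracket over $[-1,1]$ is independent of $W$. Apart from the constraint $|z|\le\tanh h$, the variables $h$ and $W$ are therefore independent, and $(1+z)/2$ has a beta distribution with parameters $W+1$ and $n-W+1$.

We will need a second description of $h$. Taking the trace of (10) times $f(W)$ multiplet by multiplet shows that its density is a mixture of densities proportional to $h\sinh[(2S+1)h]\,e^{-nh^2/2x}$. Each of these describes the length of a three-dimensional Gaussian vector, with variance $x/n$ per component and a mean of length $(2S+1)x/n\le x(1+1/n)$.

### C. Limit temperatures below the critical field

For $|B|<1$, define

$$\Lambda=\ln\frac{4n}{k_P},\qquad\vartheta=\frac1{\gamma(1-B^2)} .$$

**Theorem 1.** There are constants $K,\epsilon>0$, depending only on $\gamma$ and $B$, such that whenever $k\Lambda^7\le\epsilon n$,

$$\begin{aligned}\rho_k\text{ is $P$-separable if}\quad&\frac vT\le\Lambda+\frac{2\vartheta}\Lambda-\frac K{\Lambda^2},\\ \rho_k\text{ is not $P$-separable if}\quad&\frac vT\ge\Lambda+\frac{2\vartheta}\Lambda+\frac K{\Lambda^2}.\end{aligned}\tag{14}$$

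In the second case $\rho_k$ is NPT if $P$ has two blocks.

In the proof, $C$ and the constants in $O(\cdot)$ depend only on $\gamma$ and $B$, and may change from line to line. We choose $K$ after them, and $\epsilon$ last. The hypothesis makes $n$ and $\Lambda$ large. It also makes both $k\Lambda$ and $\ln n$ small compared with $n/\Lambda^6$.

*Typical values.* For $x\ge\Lambda/4$, let $\mathcal T$ be the set

$$|h/x-1|\le\Lambda^{-3},\qquad|2W/n-1+B|\le\Lambda^{-2},\qquad|z+B|\le2\Lambda^{-2}.\tag{15}$$

Its complement has probability at most $e^{-n/C\Lambda^5}$. To see this we may drop the constraint in (13), since it holds throughout $\mathcal T$, and examine each variable in turn.

- The first bracket in (13) is proportional to $h\,e^{-n(h-x')^2/2x}(1+e^{-2h})^{n+1}$, with $x'=x(1+1/n)$. The last factor lies between $1$ and $2^{n+1}$, and is below $\exp(2ne^{-x})$ for $h\ge x/2$. The first condition therefore fails with probability at most $Ce^{2ne^{-x}-nx/C\Lambda^6}+C2^ne^{-nx/C}$.
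- The second condition fails with probability at most $(n+1)e^{c-cn^2/4\Lambda^4}$.
- Given $W$ in its window, $(1+z)/2$ is an order statistic of $n+1$ uniform variables. By Hoeffding's inequality, the third condition fails with probability at most $2e^{-n/C\Lambda^4}$.

*Separability.* At fixed $(h,z)$, Eq. (12) gives a normalized state with entries $\delta_{ww'}e^{-\lambda|s-s'|}\Phi_z(w)$. Here $\lambda=-\ln r$ and

$$\Phi_z(w)\propto\sum_{W'}\binom{n-k}{W'}\Big(\frac{1+z}{1-z}\Big)^{w+W'}f(w+W').\tag{16}$$

Consecutive values of $\Phi_z$ differ by at most a factor $e^{2h+Cx}$, and $\sum_w\binom kw\Phi_z(w)=1$. Therefore

$$\Phi_z(w)\ge e^{-Ck\Lambda}\qquad\text{for }h,x\le\Lambda.\tag{17}$$

We reserve the dephasing $\lambda_1=e^{-2\Lambda}$ for Lemma 2 and distinguish two regimes.

a) Let $x\le\Lambda/4$. We retain the values $h\le\Lambda/3$. By the Gaussian description of $h$, the remaining ones have probability at most $e^{-n\Lambda/C}$. Eq. (16) is a positive combination of functions $e^{-\mu w^2+uw}$ with $\mu=c$. Moreover,

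$$\lambda\ge\tfrac12(1-r^2)\ge\tfrac12e^{-2\Lambda/3},\qquad k_Pc\le2\gamma\Lambda e^{-\Lambda}.$$

Hence $4(\lambda-\lambda_1)\ge k_P\mu$. This part of the argument holds for any fixed $B$.

b) Let $x\ge\Lambda/4$ satisfy the first condition in (14). We retain the values of $h$ and $z$ in the windows (15). Put $N=n-k$ and define $\alpha\in(0,1)$ by

$$\ln\frac\alpha{1-\alpha}+2cN\alpha=\ln\frac{1+z}{1-z}+2cW_0 .$$

The left side is increasing, so $\alpha$ lies between $(1+z)/2$ and $W_0/N$. Thus $\alpha=(1-B)/2+O(\Lambda^{-2})$.

Let $Y$ be a centered binomial variable with parameters $(N,\alpha)$. Then $\Phi_z(w)\propto[\alpha/(1-\alpha)]^wJ(w)$, where

$$J(w)=\mathbb E\,e^{-c(w+Y)^2}=\int\frac{dt}{\sqrt{4\pi c}}\,e^{-t^2/4c+itw}\,\mathbb E\,e^{itY}.\tag{18}$$

Set $V=(1-\Lambda^{-2})N\alpha(1-\alpha)$ and $\psi(\zeta)=\ln\mathbb E\,e^{\zeta Y}-V\zeta^2/2$. Near the origin $|\psi'''|\le Cn$. Lemma 3 thus applies with $\tau=\Lambda^{-2}N\alpha(1-\alpha)$ and $R=1/(C\Lambda^2)$, and gives

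$$\mathbb E\,e^{itY}=e^{-Vt^2/2}\int e^{iut}d\omega(u)+O(e^{-n/C\Lambda^6}),\qquad|t|\le R/16 .$$

For larger $|t|$, both the left side and the main term are bounded by $2$. The Gaussian weight of that region in (18) is at most $e^{-n/C\Lambda^5}$, because $c\le C\Lambda/n$. Consequently,

$$J(w)=\sqrt{\frac\mu c}\int e^{-\mu(w+u)^2}d\omega(u)+O(e^{-n/C\Lambda^6}),\qquad\frac1\mu=\frac1c+2V .\tag{19}$$

Jensen's inequality gives $J(w)\ge e^{-c(k^2+n)}\ge e^{-Ck\Lambda}$. The *relative* error in (19), and hence in $\Phi_z$, is then also $O(e^{-n/C\Lambda^6})$.

On the retained set we have, up to factors $1+O(\Lambda^{-2})$,

$$\lambda=\frac{2e^{-2x}}{1-B^2},\qquad\frac1\mu=\frac n2(1-B^2)\Big(1+\frac\vartheta x\Big),\qquad\frac{4\lambda}{k_P\mu}=e^{\Lambda-2x}\Big(1+\frac\vartheta x\Big).\tag{20}$$

The first condition in (14) gives $\Lambda-2x+\ln(1+\vartheta/x)\ge(K-C)\Lambda^{-2}$. For large $K$, it follows that $4\lambda\ge(1+\Lambda^{-2})k_P\mu$. Since $k_P\mu\ge e^{-\Lambda}/C$, we again obtain $4(\lambda-\lambda_1)\ge k_P\mu$.

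In both regimes we have therefore written $\rho_k=\mathcal DX+E$. The operator $X$ is $P$-separable by Lemma 1, and (17) gives $X_{ss}\ge e^{-Ck\Lambda}$. The remainder $E$ contains the discarded values of $(h,z)$ and the error in (19), so $|E_{ss'}|\le e^{-n/C\Lambda^6}$. For small $\epsilon$, Lemma 2 applies and proves the first line of (14).

*Entanglement.* Assume now the second condition in (14), so that $x\ge\Lambda/2$. We first merge the blocks of $P$ into $q\le3$ groups, of sizes $\ell_i$.

- If $k_1>k/2$, use the largest block and its complement, with $g_1=g_2=1/2$.
- Otherwise, add blocks one at a time until their total size first exceeds $k/2$. The last block added, the preceding ones, and the remainder (if any) form groups with $\ell_i\le k/2$. Take $g_i=\ell_i/k$.

In both cases $\sum_ig_i^2/\ell_i=1/k_P$. Map each group to a qubit with the operator

$$|0\rangle\langle0\ldots0|+\frac1{\ell_i\sqrt{\theta_0}}\,|1\rangle\sum_j\langle e_j| ,$$

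where $e_j$ has just spin $j$ of the group up and $\theta_0$ is chosen below. It suffices to show that the image of $\rho_k$ gives a negative average to $\mathcal W$.

Define

$$t=\frac W{n-k-W+1},\qquad\kappa=\frac1W+\frac1{n-k-W+1},\qquad\eta=r^{-2}-1,\qquad\theta=\frac{tr^2}{\theta_0}.$$

On $\mathcal T$ we have $\pi_w=\pi_0t^w[1-\binom w2\kappa+O(n^{-2})]$ for $w\le3$. By (12), each point of $\mathcal T$ contributes $\pi_0\Omega$ to the image, where for $s,s'\in\{0,1\}^q$

$$\Omega_{ss'}=\delta_{ww'}\,\theta^w\Big[1-\binom w2\kappa+O(n^{-2})\Big]\prod_i\Big(1+\frac{\eta\,s_is'_i}{\ell_i}\Big).\tag{21}$$

Let $\langle\cdot\rangle'$ be the normalized average over $\mathcal T$ with the additional weight $\pi_0$, and choose $\theta_0=\langle tr^2\rangle'$. Throughout $\mathcal T$,

$$\theta=1+O(\Lambda^{-2}),\qquad\eta=O(e^{-\Lambda}),\qquad\kappa=\kappa_0[1+O(\Lambda^{-2})],\qquad\kappa_0=\frac4{n(1-B^2)} .$$

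Expand the product in (21) over subsets $D$ of the $q$ qubits, and at first omit the square bracket. Apart from its coefficient $\prod_{i\in D}(\eta/\ell_i)$, term $D$ is a phase-averaged product state of trace $\theta^{|D|}(1+\theta)^{q-|D|}$. Its qubits in $D$ are up, and the others share one Bloch vector with $z$ component $\chi=(\theta-1)/(\theta+1)$.

With $g_D=\sum_{i\in D}g_i$, the value of (7) in this state is $\chi^2$ for empty $D$. In general it is at most

$$(g_D+|\chi|)^2+g_D^2\le(2+\Lambda^{-2})g_D^2+(1+\Lambda^2)\chi^2 .$$

The terms with $|D|\ge2$ therefore total $O(\eta^2/k_P+\eta\chi^2)$. The square bracket in (21) adds

$$-\tfrac12\kappa\,\theta^2\,\partial_\theta^2\big[(1+\theta)^{q-2}(\theta-1)^2\big]+O(\eta/n+n^{-2}).$$

Collecting all terms,

$$2^{2-q}\,{\rm tr}\,\mathcal W\Omega\le(1+C\Lambda^{-2})\Big[(\theta-1)^2+\frac{4\eta}{k_P}\Big]-(1-C\Lambda^{-2})\kappa_0 .\tag{22}$$

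It remains to bound $\langle(\theta-1)^2\rangle'={\rm Var}'\theta$. The weight of $W$ in its window is $f(W)\pi_0$, up to a factor $1-O(e^{-n/C\Lambda^4})$ from the window for $z$. Here $\pi_0\propto\prod_{l=0}^{k-1}(n-W-l)$ is log-concave.

If $W_*$ maximizes $f\pi_0$ over the real window, this weight is $e^{-c(W-W_*)^2}$ times a function that is nonincreasing away from $W_*$. Such a factor can only lower the mean of $(W-W_*)^2$ on each side. Comparing the Gaussian sums with integrals gives

$$\sqrt{{\rm Var}'W}\le(1+C\Lambda^{-2})(2c)^{-1/2}+C .$$

The beta distribution then yields ${\rm Var}'z\le C/n$. On its window, the logarithm of the density of $h$ has second derivative at most $-n/2x$. Hence ${\rm Var}'h\le2x/n$, by the variance bound for strongly log-concave densities [15].

Both partial derivatives of $\ln r^2$ are $O(e^{-2x(1-\Lambda^{-3})})$. For all $x\ge\Lambda/2$ it follows that ${\rm Var}'\ln r^2\le C\Lambda e^{-2\Lambda}/n$. Since $d\ln t/dW=\kappa$ and $\kappa_0/2c=\vartheta/x$, we obtain

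$${\rm Var}'\theta\le(1+C\Lambda^{-2})\Big(\sqrt{{\rm Var}'\ln t}+\sqrt{{\rm Var}'\ln r^2}\Big)^2\le\kappa_0\Big(\frac\vartheta x+C\Lambda^{-2}\Big).\tag{23}$$

Inserting (23) and the bound on $\eta$ given by (11) and (15) into (22),

$$2^{2-q}\langle{\rm tr}\,\mathcal W\Omega\rangle'\le\kappa_0\Big[e^{\Lambda-2x(1-\Lambda^{-3})}+\frac\vartheta x-1+C\Lambda^{-2}\Big].\tag{24}$$

The right side decreases with $x$. At $2x=\Lambda+2\vartheta/\Lambda+K/\Lambda^2$ the bracket is at most $(C-K)\Lambda^{-2}$. For large $K$, it is thus below $-\Lambda^{-2}$ in the whole temperature range considered.

Since $\pi_0\ge C^{-k}$ on $\mathcal T$, this set contributes at most $-C^{-k}/(n\Lambda^2)$ to the average of $\mathcal W$. Its complement contributes at most $Ce^{-n/C\Lambda^5}$. The total is negative. If $P$ has two blocks then $q=2$, and $\rho_k$ is NPT. This completes the proof. $\square$

### D. Dependence on size and partition

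*Full separability.* For the partition into single spins, $k_P=k$. The hypothesis of Theorem 1 then holds whenever $k/n$ is below a fixed constant, and

$$T_L(k)=\frac v{\ln(4n/k)}\Big[1-\frac{2/\gamma}{(1-B^2)\ln^2(4n/k)}+O\big(\ln^{-3}(4n/k)\big)\Big].\tag{25}$$

For $k=2$ this is the CMFA expansion that follows from (1), now with a proved remainder.

A subsystem of a fully separable system is fully separable, so (25) can be inverted. At a fixed, sufficiently low temperature and for large $n$, the smallest entangled subsystem contains

$$k_*=4n\,e^{-v/T}\big[1+2\vartheta T/v+O(T^2/v^2)\big]\tag{26}$$

spins. All smaller subsystems are exactly separable, including those containing a finite fraction of the array.

The order of $T_L$ also follows for the remaining sizes. A Hamiltonian made of one- and two-qubit Pauli terms, whose absolute coefficients at each site add up to at most $s$, has a fully separable Gibbs state for $T$ above an absolute constant times $s$ [12]. Here $s\le Cv$. Together with (25) and monotonicity in $k$, this places $T_L(k)$ within constant factors of $v/\ln(4n/k)$ for all $2\le k\le n$, when $n$ is large.

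*Partitions.* Within the accuracy of (14), all partitions without a majority block have the same limit temperature. For two blocks,

$$T_L\approx\frac v{\ln[n(k_1^{-1}+k_2^{-1})]} ,\tag{27}$$

and the partial transpose criterion locates this threshold.

*Bound entanglement.* For odd $k$, every bipartition has $k_P\le k-1/k$. Fix such a $k\ge3$ and a small $\delta>0$. For large $n$ and

$$\ln\frac{4n}k+\delta\le\frac vT\le\ln\frac{4n}{k-1/k}-\delta,\tag{28}$$

the state $\rho_k$ is separable across every cut but is not fully separable. For three spins, the window extends asymptotically from $T=v/\ln(3n/2)$ to $T=v/\ln(4n/3)$. Thermal bound entanglement of related kinds was found in [8,16].

### E. Strong fields

For $|b|>\gamma v$ the threshold is governed by the sequence $u_j=j!\,e^{-cj^2}$, $0\le j\le k$. Consider its two Hankel matrices $(u_{i+j})$ and $(u_{i+j+1})$, each of the largest possible size. Both are positive definite at $c=0$.

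Lowering $c$ by $\Delta$ multiplies them entrywise by the positive definite matrices $e^{\Delta(i+j)^2}$ and $e^{\Delta(i+j+1)^2}$. By the Schur product theorem there is a number $c_k>0$ such that both are positive definite for $c<c_k$, while one has a negative eigenvalue for $c>c_k$. The $2\times2$ minors give

$$c_2=\tfrac12\ln2,\qquad c_3=\tfrac12\ln\tfrac32,\qquad c_k\le\tfrac12\ln\tfrac k{k-1}.$$

**Theorem 2.** Fix $k\ge2$, $\gamma>0$, $b'=|b|-\gamma v>0$ and $0<\delta<1$, and let

$$T_k=\frac{\gamma v}{n\,c_k}.\tag{29}$$

For large $n$, $\rho_k$ is NPT if $0<T\le(1-\delta)T_k$, and is fully separable if

$$(1+\delta)T_k\le T\le\frac{b'}{(k+2)\ln n}.$$

If $b'\ge(2k+5)v$, it is fully separable for all $T\ge(1+\delta)T_k$.

*Proof.* Take $b>0$ and $\beta b'\ge(k+2)\ln n$, so that $x\to\infty$ and $f(W)\propto e^{-cW^2-\beta b'W}$. Constants may now depend on $k$. In (10), substitute $A_{11}=(1+|A_{01}|^2)/A_{00}$ on the $k$ retained spins and expand. This gives

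$$\rho_k\propto\sum_D|1\ldots1\rangle\langle1\ldots1|_D\otimes X_{|D|},\tag{30}$$

where $D$ runs over all subsets of these spins. The operator $X_l$ acts on the other $k-l$ spins and has entries $\delta_{ww'}F_l(w)$, with

$$\begin{aligned}F_l(j)&=\sum_{W'}\binom{n-k}{W'}f(l+j+W')\,I_{ljW'},\\ I_{ljW'}&=\int A_{00}^{\,n-2l-2j-W'}|A_{01}|^{2j}A_{11}^{W'}\,dM .\end{aligned}$$

Put $N=n-2l$ and $\mathcal E_l=e^{aN(N+2)/4}$. For $W'\le n-2k$, the integral is a matrix element of $e^{a\mathbf S^2}$ on $N$ spins, and is at most $\mathcal E_l$. For larger $W'$ its integrand is at most $e^{(n+2k)h}\le{\rm tr}\,A^{\otimes(n+2k)}$, so the integral is at most $2^{n+2k}e^{Cx}\mathcal E_l$. Since $f(l+j+W')\le f(l+j)e^{-\beta b'W'}$, all terms with $W'\ge1$ together contribute $O(n^{-k-1})f(l+j)\mathcal E_l$.

For $W'=0$, set $y=(1+\hat n_z)/2$ and $\varrho=1-e^{-2h}$. The angular average of the integrand is

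$$e^{Nh}\int_0^1(1-\varrho y)^{N-2j}[\varrho^2y(1-y)]^j\,dy .$$

This integral is always at most one, and equals $j!\,N^{-j-1}[1+o(1)]$ uniformly for $h\ge x/2$. The region $h<x/2$ has relative weight at most $e^{-nx/C}$ under $e^{Nh}dM$. Using $I_{l00}=\mathcal E_l$, we find, uniformly in the stated temperature range,

$$F_l(j)=\mathcal E_l\,f(l+j)\,j!\,n^{-j}\,[1+o(1)] .\tag{31}$$

Thus $F_l(j)$ equals $u_j[1+o(1)]$, apart from a positive constant and a geometric factor in $j$. Neither of these affects the positivity of the Hankel matrices.

If $c\le c_k/(1+\delta)$, compactness shows that both Hankel matrices of each $F_l$ are positive definite for large $n$. By the truncated Stieltjes moment theorem [17], this implies $F_l(j)=\int_0^\infty t^j\,d\omega_l(t)$ for $j\le k-l$, with $\omega_l\ge0$. As for diagonal symmetric states [18], $X_l$ is then a mixture of the product states $(|0\rangle+\sqrt t\,e^{i\varphi}|1\rangle)^{\otimes(k-l)}$. Hence (30) is fully separable.

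If $c\ge c_k/(1-\delta)$, the ratios $\mathcal E_l/\mathcal E_0$ with $l\ge1$ are exponentially small in $n$. The entries of $\rho_k$ are then proportional to $\delta_{ww'}F_0(w)[1+o(1)]$. Transpose $\lceil k/2\rceil$ of the spins, and select basis strings with weights $(i,i)$ or $(i,i+1)$ on the two sides. The resulting principal submatrices are the two Hankel matrices of $F_0$, up to entrywise factors $1+o(1)$. One of them has a negative eigenvalue for large $n$. This follows by compactness for $c\le1$, and from $u_0u_2/u_1^2=2e^{-2c}$ for $c\ge1$.

Finally, regime a) of Section III C proves full separability for $T\ge2v/\ln(4n/k)$. When $b'\ge(2k+5)v$, this range overlaps the one just treated. $\square$

For $k=2$, Eq. (29) is the strong field result of [5]. In general $T_k\ge2(k-1)\gamma v/n$, so the threshold grows at least linearly with the number of spins, in contrast with the logarithmic dependence in (25).

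## IV. Conclusions

We have extended the limit temperature of the fully connected $XXZ$ model from pairs to subsystems of many spins. Below the critical field, the CMFA expression for pairs becomes a rigorous asymptotic threshold for $k$ spins once $2n$ is replaced by $4n/k_P$. This single replacement gives the smallest entangled subsystem at a fixed low temperature, the thresholds of the different partitions, and a window of bound entanglement for odd $k$. In strong fields, the threshold is instead fixed by a classical moment problem.

The results are asymptotic, and the constants $K$ and $\epsilon$ have not been evaluated. When $k/n$ is not small, only the order of $T_L$ has been determined. For $0<|b|-\gamma v<(2k+5)v$, Theorem 2 may leave uncovered a range of temperatures of order $1/\ln n$. The critical field itself, and the $XYZ$ couplings treated for pairs in [6], remain open.
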